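# A Multi-type Proof that RW and the Distributive Full Lambek Calculus are Tower-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the contraction-free relevant logic RW and of the distributive full Lambek calculus. Both are complete for the class Tower, and so are their variants with exchange or weakening. In particular, the equational theory of distributive residuated lattices is not elementary. For the lower bound, we translate a multi-type language of numbers into the logic, and use associativity to generate the inhabitants of each type. For the upper bound, we split a countermodel into finitely many finite types and add the residuals back conservatively.

*Math. Subject Class. 2020:* 03B47, 03B25, 03D15, 06F05, 68Q17.

## 1 Introduction

**Motivation.** The basic logics without contraction, such as the full Lambek calculus and multiplicative-additive linear logic, are PSPACE-complete [9, 13]. These logics lack the distribution of $\wedge$ over $\vee$. In relevance logic and in display calculi, distribution is restored by means of a second structural connective, for which contraction is allowed.

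The main examples are RW, which is the relevant logic R without contraction, and the distributive full Lambek calculus DFL. Giambrone [8] proved that the positive fragment of RW is decidable. Brady [2, 3] extended this result to RW and several of its neighbours, and Restall [15] treated these logics with display calculi. Kozak [10] proved that DFL is decidable and has the finite model property; see also [5].

The complexity of these logics has remained open. As far as we know, no elementary algorithm has been given, and the best lower bound is PSPACE-hardness, which follows from the disjunction property [9]. The high lower bounds known for nearby logics rely on features which are absent here. Those in [22, 23] use contraction, and those in [12, 21] use exponentials or reusable hypotheses. The recent proof that the logic of bunched implications is undecidable [6] uses a negation satisfying $x\wedge\neg x=\bot$.

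**Contribution.** We close this gap. In the following statement, the subscript e indicates exchange, the subscript i indicates left weakening, and RWK is RW with weakening.

**Theorem 1.1.**

1. *Every logic whose $\{\wedge,\vee,\cdot,\backslash\}$-fragment lies between those of DFL and RWK is Tower-hard.*
2. *The logics DFL, DFL$_{\rm e}$, DFL$_{\rm i}$, DFL$_{\rm ei}$, RW and RWK are Tower-complete.*

Our encoding resembles the multi-type methodology of Frittella, Greco, Kurz, Palmigiano and Sikimić [4]. There, parameters which index the connectives of a logic become terms with types of their own, and metalinguistic conditions on them become heterogeneous operations.

In a propositional encoding of a binary number, the position of a digit is a parameter of this kind: it is the subscript of a variable. This limits the number of digits to the length of the formula. We let each position be an object of a lower type, which the logic itself can create and compare. The result is a family of nested counters in the style of Stockmeyer [20]. The main difficulty is to run through all the positions without contraction, and we show that repeated rebracketing of a product of four factors suffices.

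**Structure of the paper.** Section 2 fixes the logics and the complexity class. Section 3 presents a multi-type language of numbers, and Section 4 translates it into propositional formulas. Sections 5 and 6 show that the translation is sound and complete, which gives the lower bound. Section 7 proves the upper bound. Section 8 discusses earlier work and further questions. Routine verifications are in Section 9, the appendix.

## 2 Preliminaries

We define the logics in 2.1 and 2.2, recall two facts on prime filters in 2.3, and describe the class Tower in 2.4.

### 2.1 The distributive full Lambek calculus

A *residuated lattice* is an algebra $(A,\wedge,\vee,\cdot,\backslash,/,t)$ such that $(A,\wedge,\vee)$ is a lattice, $(A,\cdot,t)$ is a monoid, and
$$ab\le c\quad\text{iff}\quad b\le a\backslash c\quad\text{iff}\quad a\le c/b .$$
The product then distributes over joins. The algebra is *distributive* if its lattice is distributive, *commutative* if its product is commutative, and *integral* if $t$ is its greatest element. In the commutative case both residuals are written $\to$.

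Formulas are terms of this signature. A formula is *valid* in an algebra if its value is above $t$ under every valuation. DFL is the set of formulas valid in all distributive residuated lattices. The subscripts e and i restrict this class to its commutative and integral members respectively (cf. [7, 10]).

### 2.2 The relevant logic RW

A commutative residuated lattice with a constant $f$ is *involutive* if $\neg\neg a=a$ for all $a$, where $\neg a:=a\to f$. We identify RW with the set of formulas valid in all distributive involutive commutative residuated lattices, which is its standard algebraic semantics (cf. [7, 16]). RWK is the logic of the integral ones.

The traditional language of RW is $\{\wedge,\vee,\to,\neg\}$, with $F\cdot G$ defined as $\neg(F\to\neg G)$. Our lower bound uses no constants, and our upper bound allows $t$ and $f$. So Theorem 1.1 holds for either language.

### 2.3 Prime filters

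Let $A$ be a distributive residuated lattice. Filters are nonempty and may be improper. A filter $z$ is *prime* if $a\vee b\in z$ implies $a\in z$ or $b\in z$.

Subsets of $A$ are multiplied elementwise, and elements are identified with singletons. A subset is *directed* if it is nonempty and contains a lower bound of any two of its members. Filters, singletons and products of directed sets are directed. The following lemma is familiar from the semantics of relevance logic [17], and is proved in 9.1.

**Lemma 2.1.** *Let $P,Q,R\subseteq A$ be directed.*

1. *If no member of $Q$ is below $c$, then some prime filter includes $Q$ and omits $c$.*
2. *If $z$ is a prime filter and $PQR\subseteq z$, then $PxR\subseteq z$ for some prime filter $x\supseteq Q$.*

### 2.4 The class Tower

Let $N_0:=1$ and $N_{h+1}:=2^{N_h}$. Tower is the class of problems decidable in time $N_{e(n)}$ for some elementary function $e$. Hardness refers to many-one reductions computable in elementary time [18]. The class is closed under complement, and no Tower-hard problem is elementary.

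*Star-free expressions* are built from $\varnothing$, $\varepsilon$, $0$ and $1$ by union, concatenation and complement.

**Theorem 2.2** (Stockmeyer [20]; cf. [18, Section 3.1]). *Deciding whether two star-free expressions denote the same language is Tower-complete.*

## 3 A multi-type language of numbers

This section introduces the source of our reduction. It is a fragment of the theory of finite types used by Statman [19].

### 3.1 Types and formulas

There is one type for each $h\ge0$, and variables of type $h$ range over $\{0,\dots,N_h-1\}$. The only atomic relation is heterogeneous. For $y$ of type $h$ and $u$ of type $h+1$, the formula $y\in u$ says that the binary digit of $u$ at position $y$ is 1. Formulas are given by
$$\varphi::=\mathsf{true}\mid\mathsf{false}\mid y\in u\mid y\notin u\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists x\,\varphi\mid\forall x\,\varphi .$$
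Negation is defined by the De Morgan laws, and $\Rightarrow$ and $\Leftrightarrow$ are abbreviations. Bound variables are kept distinct from each other and from free variables.

**Definition 3.1.** In a literal $y\in u$ or $y\notin u$, we call $y$ the *element* and $u$ the *set*.

A formula is *ordered* if, whenever the set of a literal is bound, its element is bound by a quantifier within the scope of the quantifier of the set. It is *strictly ordered* if moreover the element of every literal is bound.

The *height* of a formula is the least $h$ such that its free variables have types at most $h$ and its bound variables have types less than $h$.

Subformulas of ordered formulas are ordered, and ordered sentences are strictly ordered.

For $x,y$ of type 0, let $x=y$ and $y=x\oplus1$ be $\mathsf{true}$, and let $x<y$ be $\mathsf{false}$. For $x,y$ of type $h\ge1$, take $k,l$ of type $h-1$ and put
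$$\begin{aligned}
x=y\ &:=\ \forall k\,(k\in x\Leftrightarrow k\in y),\\
x<y\ &:=\ \exists k\,\big(k\notin x\wedge k\in y\wedge\forall l\,(k<l\Rightarrow(l\in x\Leftrightarrow l\in y))\big),\\
y=x\oplus1\ &:=\ \forall k\,\big((k\in x\Leftrightarrow k\in y)\Leftrightarrow\exists l\,(l<k\wedge l\notin x)\big).
\end{aligned}$$
These formulas define equality, order, and successor modulo $N_h$. They and their negations are strictly ordered, have height at most $h$, and have length $O(h+1)$.

### 3.2 Hardness

**Proposition 3.2.** *Deciding the truth of ordered sentences is Tower-hard.*

*Proof.* Let $e_1,e_2$ be star-free expressions of total length $n$. Each operation increases the size of a deterministic automaton by at most one exponential. Hence we can compute $h=O(n)$ such that, if $e_1$ and $e_2$ are inequivalent, they differ on a word of length less than $N_h$.

Let $W$ have type $h+1$, and let $i,j,l$ have type $h$. We define formulas $M_e(i,j)$ which say, for $i\le j$, that the digits of $W$ at positions $i,\dots,j-1$ spell a word of $e$.

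- $M_\varnothing$ is $\mathsf{false}$, and $M_\varepsilon$ is $i=j$.
- $M_1$ is $i\in W\wedge i<j\wedge\neg\exists l\,(i<l\wedge l<j)$, and $M_0$ is the same with $i\notin W$.
- Union and complement are translated as disjunction and negation.
- $M_{ee'}$ is $\exists l\,(\neg\, l<i\wedge\neg\, j<l\wedge M_e(i,l)\wedge M_{e'}(l,j))$.

The sentence $\exists W\exists i\exists j\,(\neg\, j<i\wedge(M_{e_1}\Leftrightarrow\neg M_{e_2}))$ is ordered. It is true iff $e_1$ and $e_2$ are inequivalent. ∎

## 4 The translation

**An informal introduction.** A number will be represented by a prime filter containing a product $aBCD$. By Lemma 2.1, every subproduct can be represented by a prime filter too. We can therefore walk around Mac Lane's pentagon [14] of bracketings:
$$((aB)C)D,\qquad(a(BC))D,\qquad a((BC)D),\qquad a(B(CD)),\qquad(aB)(CD).$$
Each step keeps one of the two inner filters and replaces the other. Nothing requires the filters obtained after a full turn to be the original ones.

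We let each of $aB$, $BC$ and $CD$ carry a number of the next lower type, and we demand that this number increase by one with each turn. The walk then visits all numbers of the lower type, that is, all digit positions. The digit itself is stored with $aB$.

**Names and letters.** We take infinitely many *roots* of each type. *Names* are generated from them as follows: every root is a name, and a name $r$ of type $h\ge1$ has three *children* $r0,r1,r2$ of type $h-1$. Thus each root generates a finite tree of names. Names serve as free variables of the language of Section 3.

Fix propositional variables $g$ and $q$, and put $E:=g\backslash g$. In every residuated lattice,
$$t\le E\qquad\text{and}\qquad EE=E. \tag{4.1}$$
Each name $r$ of positive type receives seven propositional variables of its own. Two of them are $p^0_r$ and $p^1_r$. The conjunctions of the other five with $E$ are written $a_r,b_r,c_r,d_r,m_r$.

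**Registers.** If $r$ has type 0, let $\mathrm{Reg}_r:=E$. Otherwise let $\mathrm{Reg}_r:=a_rB_rC_rD_r$, where
$$\begin{aligned}
B_r&:=b_r\wedge\big(a_r\backslash((m_r\cdot\mathrm{Reg}_{r0})\wedge(p^0_r\vee p^1_r))\big),\\
C_r&:=c_r\wedge(b_r\backslash\mathrm{Reg}_{r1}),\\
D_r&:=d_r\wedge(c_r\backslash\mathrm{Reg}_{r2}).
\end{aligned}$$
All these formulas are below $E$, and
$$a_rB_r\le(m_r\cdot\mathrm{Reg}_{r0})\wedge(p^0_r\vee p^1_r),\qquad B_rC_r\le\mathrm{Reg}_{r1},\qquad C_rD_r\le\mathrm{Reg}_{r2}. \tag{4.2}$$

**Tests and errors.** Let $\varphi$ be an ordered formula whose free variables are names. Its *test* $T(\varphi)$ is a propositional formula which signals that $\varphi$ is false:
$$\begin{aligned}
T(\mathsf{true})&:=q,\\
T(\mathsf{false})&:=E,\\
T(\varphi\wedge\psi)&:=T(\varphi)\vee T(\psi),\\
T(\varphi\vee\psi)&:=T(\varphi)\wedge T(\psi),\\
T(y\in u)&:=\big((E\,p^0_u\,E)\wedge T(u0\ne y)\big)\cdot d_u\cdot E,\\
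T(y\notin u)&:=\big((E\,p^1_u\,E)\wedge T(u0\ne y)\big)\cdot d_u\cdot E,\\
T(\exists x\,\varphi)&:=\mathrm{Reg}_w\backslash\big((\mathrm{Err}_w\cdot E)\vee T(\varphi[w/x])\big),\\
T(\forall x\,\varphi)&:=\mathrm{Reg}_w\backslash\big((\mathrm{Err}_w\cdot E)\vee(a_w\cdot T(\varphi[w2/x]))\big).
\end{aligned}$$
Each use of a quantifier clause *creates* a fresh root $w$. In the clause for $\exists$, it has the type of $x$. In the clause for $\forall$, it has the next higher type.

The formula $\mathrm{Err}_r$ signals that a register counts incorrectly. It is $q$ if $r$ has type 0, and otherwise
$$\begin{aligned}
\mathrm{Err}_r:={}&(T(r0=r1)\cdot d_r)\ \vee\ (a_r\cdot T(r1=r2))\ \vee\ (m_r\cdot T(r0=r2\oplus1))\\
&\vee\ \big(E\cdot(\mathrm{Err}_{r0}\vee\mathrm{Err}_{r1}\vee\mathrm{Err}_{r2})\cdot E\big).
\end{aligned}$$

This recursion terminates. Errors of type $h$ use only errors of type $h-1$ and tests of formulas of height less than $h$. The test of a formula of height at most $h$ uses errors of type at most $h$, tests of shorter formulas of height at most $h$, and tests of formulas of height less than $h$.

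For an ordered sentence $\sigma$, its *translation* is
$$F_\sigma:=E\backslash T(\sigma).$$
It is computable in elementary time (see 9.2).

**Fact 4.1.** *If a literal clause is used in the construction of $F_\sigma$, then its names $y$ and $u$ belong to different trees.*

*Proof.* The literal is reached by decomposing $\sigma$, or one of the formulas built with $=$, $\ne$ or $\oplus$ in the clauses above. These formulas are strictly ordered. So $y$ comes from a root created when $u$ was already in use. ∎

## 5 Soundness

In this section we show that a refutation of $F_\sigma$ in any distributive residuated lattice implies the truth of $\sigma$. Fix such an algebra and a valuation, and identify formulas with their values.

**Definition 5.1.** An *$r$-register* is a prime filter which contains $\mathrm{Reg}_r$ and omits $\mathrm{Err}_r$. For prime filters $v,v',z$, we say that $v$ *occurs* in $z$ if $EvE\subseteq z$, and that the pair $(v,v')$ *occurs* in $z$ if $EvEv'E\subseteq z$.

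Every register contains $E$. We will tacitly use the following consequences of (4.1). In a product of sets which is included in a filter, we may insert a factor $E$, merge adjacent factors $E$, and replace by $E$ any factor which has a member below $E$.

**Proposition 5.2.** *For all names $r$, one can assign to each $r$-register $v$ a number $\mathrm{val}_r(v)$ of the type of $r$, so that the following hold.*

**(R)** *Let $r$ have type $h\ge1$, let $v$ be an $r$-register, let $j<N_{h-1}$, and let $\beta$ be the digit of $\mathrm{val}_r(v)$ at position $j$. Then there are a prime filter $x$, an $r0$-register $v_0$ of value $j$, and an $r2$-register $v_2$ of value $j$, such that*
$$xEd_r\subseteq v,\qquad p^\beta_r\in x,\qquad m_rv_0\subseteq x,\qquad a_rEv_2\subseteq v .$$

**(T)** *Let $\varphi$ be ordered, and let $z$ be a prime filter with $E\in z$ and $T(\varphi)\notin z$. For each free name $r$ of $\varphi$, let $v_r$ be an $r$-register occurring in $z$. Suppose that $(v_y,v_u)$ occurs in $z$ whenever $\varphi$ has a literal with free element $y$ and free set $u$. Then $\varphi$ is true under the assignment $r\mapsto\mathrm{val}_r(v_r)$.*

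*Proof.* By induction on $h$, we define the values and prove (R) for type $h$, and then prove (T) for height at most $h$. Registers of type 0 have value 0. Notice that the condition on pairs in (T) is vacuous for strictly ordered formulas.

*Proof of (R).* Let $v$ be an $r$-register of type $h\ge1$. We omit the subscript $r$. By the last disjunct of $\mathrm{Err}_r$, any prime filter which contains $\mathrm{Reg}_{ri}$ and occurs in $v$ is an $ri$-register. All new filters below are prime, and are obtained from Lemma 2.1(2).

Call $(x,v_0)$ an *entry* if $x$ is a prime filter, $v_0$ is an $r0$-register, and
$$aB\in x,\qquad xCD\subseteq v,\qquad mv_0\subseteq x .$$
An entry exists. Indeed, $aBCD\in v$ yields $x$, and then $m\cdot\mathrm{Reg}_{r0}\in x$ by (4.2), which yields $v_0$.

Let $(x,v_0)$ be an entry, and let $j$ be the value of $v_0$. We make one turn around the pentagon.

1. Choose $z_1\supseteq xC$ with $z_1D\subseteq v$. Since $aBC\in z_1$, we can choose $v_1\ni BC$ with $av_1\subseteq z_1$. By (4.2), $v_1$ is an $r1$-register. Both $v_0$ and $v_1$ occur in $z_1$, and $E\in z_1$. The first disjunct of $\mathrm{Err}_r$ gives $T(r0=r1)\notin z_1$. By (T) for height $h-1$, the value of $v_1$ is $j$.

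2. We have $av_1D\subseteq v$. Choose $z_2\supseteq v_1D$ with $az_2\subseteq v$. Since $BCD\in z_2$, we can choose $v_2\ni CD$ with $Bv_2\subseteq z_2$. Then $v_2$ is an $r2$-register. Both $v_1$ and $v_2$ occur in $z_2$, and $E\in z_2$. The second disjunct gives $T(r1=r2)\notin z_2$. So $v_2$ has value $j$. Moreover $aBv_2\subseteq v$, and hence $aEv_2\subseteq v$.

3. Choose $x'\ni aB$ with $x'v_2\subseteq v$, and then $v_0'\ni\mathrm{Reg}_{r0}$ with $mv_0'\subseteq x'$. Since $CD\in v_2$, the pair $(x',v_0')$ is an entry. Choose $z_3\supseteq v_0'v_2$ with $mz_3\subseteq v$. Both $v_0'$ and $v_2$ occur in $z_3$, and $E\in z_3$. The third disjunct gives $T(r0=r2\oplus1)\notin z_3$. So $v_0'$ has value $j+1$ modulo $N_{h-1}$.

By iteration, for every $j<N_{h-1}$ we obtain an entry $(x,v_0)$ and a register $v_2$ such that $v_0$ and $v_2$ have value $j$. Fix one such choice for each $j$. By (4.2) and primeness, there is $\beta_j\in\{0,1\}$ with $p^{\beta_j}\in x$. Put $\mathrm{val}_r(v):=\sum_j\beta_j2^j$. Then (R) holds.

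*Proof of (T).* We argue by induction on the length of $\varphi$. The case $\mathsf{true}$ is trivial, and the case $\mathsf{false}$ cannot arise because $E\in z$. The cases $\wedge$ and $\vee$ follow because $z$ is a filter.

Let $\varphi$ be $y\in u$, and suppose that it is false. Apply (R) to $v_u$ with $j:=\mathrm{val}_y(v_y)$. We obtain $x$ and $v_0$, with $p^0_u\in x$. Since $(v_y,v_u)$ occurs in $z$,
$$(Ev_yExE)\,d_uE\subseteq z .$$
Choose a prime filter $z'\supseteq Ev_yExE$ with $z'd_uE\subseteq z$. Then $z'$ contains $E$ and $Ep^0_uE$, and both $v_y$ and $v_0$ occur in $z'$. As $T(\varphi)\notin z$, we have $T(u0\ne y)\notin z'$. By (T) for smaller height, $v_0$ and $v_y$ have different values, a contradiction. The case $y\notin u$ is the same, with $p^1_u$.

Let $\varphi$ begin with a quantifier, so that $T(\varphi)=\mathrm{Reg}_w\backslash G$ for the appropriate $G$. No member of $\mathrm{Reg}_w\cdot z$ is below $G$. By Lemma 2.1, there are prime filters $z^+$ and $v$ such that
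$$G\notin z^+,\qquad\mathrm{Reg}_w\in v,\qquad vz\subseteq z^+ .$$
Since $E\in z$ and $\mathrm{Err}_w\cdot E\notin z^+$, the filter $v$ is a $w$-register.

Suppose that $\varphi=\exists x\,\psi$. Then $E\in z^+$ and $T(\psi[w/x])\notin z^+$. The old registers and pairs occur in $z^+$. So do $v$ and all pairs $(v,v_r)$. No other pairs are required, because $\varphi$ is ordered. By induction, $\psi$ holds of the value of $v$.

Suppose that $\varphi=\forall x\,\psi$, and let $j$ be a number of the type of $x$. By (R), there is a $w2$-register $v_2$ of value $j$ with $a_wEv_2\subseteq v$. Choose a prime filter $z'\supseteq Ev_2z$ with $a_wz'\subseteq z^+$. Then $E\in z'$ and $T(\psi[w2/x])\notin z'$. The old registers and pairs occur in $z'$, as do $v_2$ and all pairs $(v_2,v_r)$. By induction, $\psi$ holds of $j$. ∎

**Corollary 5.3.** *If the ordered sentence $\sigma$ is false, then $F_\sigma\in{\rm DFL}$.*

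*Proof.* Otherwise $E\not\le T(\sigma)$ under some valuation in a distributive residuated lattice. Some prime filter then contains $E$ and omits $T(\sigma)$. By (T), $\sigma$ is true. ∎

## 6 Completeness and the lower bound

For the converse we need an algebra in which each turn around the pentagon really produces new points. We build it in 6.1, interpret the translation in it in 6.2, and deduce the lower bound in 6.3.

### 6.1 Clocks

A *clock* is a copy of the set $\{0,\dots,6\}$, whose members are called *sites*. It has six distinguished subsets, called *pieces*, each with a *phase* in $\mathbb Z/5$:

| piece | $\{1,3\}$ | $\{2,4\}$ | $\{0,6\}$ | $\{3,4,5\}$ | $\{0,1,2\}$ | $\{5,6\}$ |
|---|---|---|---|---|---|---|
| phase | 0 | 0 | 1 | 2 | 3 | 4 |

By inspection, the phases of disjoint pieces differ by $0$ or $\pm1$, and every piece is disjoint from some other piece.

Fix finitely many disjoint clocks. A *support* is a set of sites which contains the site 0 of no clock. A piece is *inside* a support $S$ if it is included in $S$, and *outside* $S$ if it is disjoint from $S$. We say that $S$ *stops* a clock if that clock has a piece inside $S$ and a piece outside $S$.

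If $S$ stops a clock, a *reading* of that clock at $S$ assigns an integer $\tau(P)$ to each of its pieces $P$ which is inside or outside $S$, subject to two conditions:

- $\tau(P)$ is congruent to the phase of $P$ modulo 5;
- $|\tau(P)-\tau(Q)|\le1$ whenever $P$ is inside and $Q$ is outside.

**Lemma 6.1.**

1. *If $S$ stops a clock, then a reading at $S$ exists. Its value at any one piece of its domain can be prescribed to be any integer of the right phase.*
2. *Two readings of a clock, possibly at different supports, which coincide at one piece coincide wherever both are defined.*

*Proof.* (1) Fix $P$ inside and $Q$ outside, and choose $\tau(P)$ of the right phase. Give each outside piece the integer of its phase within distance 1 of $\tau(P)$. Give each inside piece the integer of its phase within distance 1 of $\tau(Q)$. For $P'$ inside and $Q'$ outside, $\tau(P')-\tau(Q')$ lies in $[-3,3]$ and is congruent to $0$ or $\pm1$. Hence it is $0$ or $\pm1$. Adding a multiple of 5 to all values gives the second claim.

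(2) Any two values of a reading differ by at most 2. Their difference is therefore determined by the phases. ∎

A *point* $z=(S_z,\tau_z)$ consists of a support and one reading of each clock which that support stops. Two points *agree* if their readings coincide wherever both are defined. We write $y\sqsubseteq z$ if $S_y\subseteq S_z$ and $y$ agrees with $z$.

**Lemma 6.2.**

1. *Let finitely many pairwise agreeing points be given, and let $S$ be a support. Suppose that $S$ and the supports of these points are pairwise nested or disjoint. Then some point with support $S$ agrees with all of them.*
2. *Suppose that $x\sqsubseteq y$, that $y$ agrees with $z$, and that $S_z$ includes $S_y$ or is disjoint from it. Then $x$ agrees with $z$.*

*Proof.* We argue for each clock separately.

(1) Assume that $S$ stops the clock. Consider $S$ together with those given supports which stop it. Take a minimal one among these sets, and a piece $P$ inside it. Then $P$ is inside or outside each of these sets. The given readings, if there are any, have a common value at $P$. Choose a reading at $S$ with that value, and apply Lemma 6.1(2).

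(2) Assume that $S_x$ and $S_z$ both stop the clock, and take a piece $P$ inside $S_x$. It is inside $S_y$. There is also a piece outside $S_y$: take one outside $S_z$ in the first case, and one inside $S_z$ in the second. So $S_y$ stops the clock, and $\tau_x(P)=\tau_y(P)=\tau_z(P)$. Apply Lemma 6.1(2). ∎

By (2), $\sqsubseteq$ is transitive. Let $\mathbb C$ be the lattice of upward closed sets of points. For $X,Y\in\mathbb C$, put
$$X\cdot Y:=\{z\mid\text{there are agreeing }x\in X,\ y\in Y\text{ with }S_x\cap S_y=\varnothing\text{ and }x,y\sqsubseteq z\}.$$
For a support $S$, let $\langle S\rangle:=\{z\mid S\subseteq S_z\}$.

**Proposition 6.3.** *$\mathbb C$ is an integral commutative distributive residuated lattice. Moreover:*

1. *$\langle S\rangle\cdot\langle S'\rangle=\langle S\cup S'\rangle$ whenever $S$ and $S'$ are disjoint;*
2. *if $z\in\langle S\rangle\cdot X$, then some $z'\sqsubseteq z$ with support $S_z\setminus S$ belongs to $X$.*

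*Proof.* The product is upward closed and commutative. We claim that $(XY)Z$ consists of the points lying above three pairwise agreeing points with pairwise disjoint supports, taken from $X$, $Y$ and $Z$ respectively. One inclusion follows from Lemma 6.2(2). For the other, use Lemma 6.2(1) to add a point whose support is the union of the first two supports. This description is symmetric, so the product is associative.

The point with empty support agrees with every point. Hence the set of all points is the unit. The product distributes over arbitrary unions, so it is residuated.

Item (1) follows from two applications of Lemma 6.2(1). For (2), there is $x\in X$ with $x\sqsubseteq z$ and $S_x\subseteq S_z\setminus S$. Lemma 6.2(1) gives $z'$ with support $S_z\setminus S$ and $x\sqsubseteq z'\sqsubseteq z$. ∎

### 6.2 Interpreting the translation

Fix an ordered sentence $\sigma$, and consider the trees of the roots created in the construction of $F_\sigma$. Give one clock to each name $r$ of positive type, and mark its subsets with the subscript $r$. Give one additional clock to each root. The *clocks of a tree* are those given to its names, including the additional one.

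Each name $r$ is assigned a piece $\pi_r$, from which its value will be read. For a root, this is the piece $\{1,3\}$ of its additional clock. For children, put
$$\pi_{r0}:=\{1,3\}_r,\qquad\pi_{r1}:=\{3,4,5\}_r,\qquad\pi_{r2}:=\{5,6\}_r .$$
A name $r$ of type $h$ is *readable* at $z$ if $\pi_r\subseteq S_z$ and $S_z$ stops the clock containing $\pi_r$. Its value there is
$$z(r):=\lfloor\tau_z(\pi_r)/5\rfloor\bmod N_h .$$
Suppose that two points agree, and that their supports have the same intersection with the clock containing $\pi_r$. If $r$ is readable at one of them, then it is readable at the other, with the same value.

Let $K_r:=\varnothing$ if $r$ has type 0, and $K_r:=\{1,\dots,6\}_r\cup K_{r0}\cup K_{r1}\cup K_{r2}$ otherwise. Let $U_r:=\pi_r\cup K_r$.

We now choose a valuation in $\mathbb C$, and again identify formulas with their values. Since $\mathbb C$ is integral, $E$ is the unit whatever the value of $g$. Put $q:=\varnothing$, and
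$$\begin{gathered}
a_r:=\langle\pi_r\cup\{1,2\}_r\cup K_{r0}\rangle,\qquad b_r:=\langle\{3,4\}_r\cup K_{r1}\rangle,\\
c_r:=\langle\{5\}_r\cup K_{r2}\rangle,\qquad d_r:=\langle\{6\}_r\rangle,\qquad m_r:=\langle\{2,4\}_r\rangle .
\end{gathered}$$
Let $p^\beta_r$ be the upward closure of the set of points $x$ such that $r$ and $r0$ are readable at $x$ and the digit of $x(r)$ at position $x(r0)$ is $\beta$.

**Lemma 6.4.** *$\langle U_r\rangle\subseteq\mathrm{Reg}_r$ for every name $r$.*

*Proof.* We use induction on the type, the case 0 being trivial. By Proposition 6.3(1) and the induction hypothesis,
$$a_rb_r\subseteq m_r\langle U_{r0}\rangle\subseteq m_r\mathrm{Reg}_{r0},\qquad b_rc_r\subseteq\langle U_{r1}\rangle\subseteq\mathrm{Reg}_{r1},\qquad c_rd_r\subseteq\langle U_{r2}\rangle\subseteq\mathrm{Reg}_{r2}.$$
Every point of $a_rb_r$ lies above a point with support $\pi_r\cup\pi_{r0}$, at which $r$ and $r0$ are readable. So $a_rb_r\subseteq p^0_r\cup p^1_r$. By residuation, $B_r=b_r$, $C_r=c_r$ and $D_r=d_r$. The supports defining $a_r,b_r,c_r,d_r$ partition $U_r$, and the claim follows. ∎

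A point is *clean* for a test or an error formula if its support meets no clock of a tree whose root is created in the construction of that formula.

**Proposition 6.5.** *The following hold for all tests and error formulas arising in the construction of $F_\sigma$.*

1. *If $z$ is clean for $\mathrm{Err}_r$ and $K_r\subseteq S_z$, then $z\notin\mathrm{Err}_r$.*
2. *If $z$ is clean for $T(\varphi)$, all free names of $\varphi$ are readable at $z$, and $\varphi$ is true under $r\mapsto z(r)$, then $z\notin T(\varphi)$.*

*Proof.* We use simultaneous induction on the length of the propositional formula. Cleanness passes to smaller supports, and to the tests and errors used in building a formula.

(1) The case of type 0 is clear. Otherwise, the last disjunct of $\mathrm{Err}_r$ is excluded by induction. Suppose that $z$ belongs to one of the other three. By Proposition 6.3(2), the test in that disjunct contains a point $z'$ whose support is $S_z$ minus the support defining $d_r$, $a_r$ or $m_r$ respectively. On the clock of $r$, the definition of a reading gives the following values, for some integer $n$:

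| factor | a piece outside $S_{z'}$ | its value | values of inside pieces |
|---|---|---|---|
| $d_r$ | $\{0,6\}$ | $5n+1$ | $\pi_{r0}\mapsto5n,\ \ \pi_{r1}\mapsto5n+2$ |
| $a_r$ | $\{0,1,2\}$ | $5n+3$ | $\pi_{r1}\mapsto5n+2,\ \ \pi_{r2}\mapsto5n+4$ |
| $m_r$ | $\{2,4\}$ | $5n+5$ | $\pi_{r2}\mapsto5n+4,\ \ \pi_{r0}\mapsto5n+5$ |

In each row, the two names are readable at $z'$. They satisfy $r0=r1$, $r1=r2$ and $r0=r2\oplus1$ respectively. This contradicts (2) for the test in question.

(2) The cases $\mathsf{true}$, $\mathsf{false}$, $\wedge$ and $\vee$ are immediate.

Let $\varphi$ be $y\in u$, and suppose that $z\in T(\varphi)$. By Proposition 6.3(2), some $z'\sqsubseteq z$ with support $S_z\setminus\{6\}_u$ lies in both $p^0_u$ and $T(u0\ne y)$. The piece $\pi_u$ is not on the clock marked $u$, and by Fact 4.1 neither is $\pi_y$. So $u$ and $y$ are readable at $z'$, with unchanged values.

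Take $x\sqsubseteq z'$ witnessing $z'\in p^0_u$. Then $\pi_{u0}$ is inside $S_{z'}$, while $\{0,6\}_u$ is outside. Hence $u0$ is readable at $z'$. Since $x$ agrees with $z'$, the digit of $z'(u)$ at position $z'(u0)$ is 0. Its digit at position $z'(y)$ is 1, so $z'(u0)\ne z'(y)$. This contradicts the induction hypothesis for $T(u0\ne y)$. The case $y\notin u$ is symmetric.

Let $\varphi$ be $\exists x\,\psi$ or $\forall x\,\psi$, with created root $w$ and $T(\varphi)=\mathrm{Reg}_w\backslash G$. By Lemma 6.1(1), there is a point $v$ with support $U_w$ and any prescribed value $v(w)$. In the existential case, let $v(w)$ be a witness for $\psi$. By Lemma 6.4, $v\in\mathrm{Reg}_w$.

Since $z$ is clean, no clock meets both $S_v$ and $S_z$, so $v$ and $z$ agree. By Lemma 6.2(1), there is $z^+\sqsupseteq v,z$ with support $U_w\cup S_z$. If $z\in T(\varphi)$, then $z^+\in\mathrm{Reg}_w\cdot T(\varphi)\subseteq G$. It therefore suffices to show that $z^+\notin G$.

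The point $z^+$ is clean for $\mathrm{Err}_w$ and for the test of the relevant instance of $\psi$. The free names of $\varphi$ keep their values at $z^+$, and $z^+(w)=v(w)$. By (1), $z^+\notin\mathrm{Err}_w$. In the existential case, $z^+\notin T(\psi[w/x])$ by induction, and we are done.

In the universal case, suppose that $z^+\in a_w\cdot T(\psi[w2/x])$. By Proposition 6.3(2), removing the support which defines $a_w$ gives a point $z'\sqsubseteq z^+$ in $T(\psi[w2/x])$. The free names of $\varphi$ keep their values at $z'$. The piece $\{5,6\}_w$ is inside $S_{z'}$ and $\{0,1,2\}_w$ is outside, so $w2$ is readable. Since $\psi$ holds for every value of $x$, this contradicts the induction hypothesis. ∎

### 6.3 The lower bound

*Proof of Theorem 1.1(1).* Let $L$ be a logic as in the statement, and let $\sigma$ be an ordered sentence. If $\sigma$ is false, then $F_\sigma\in L$ by Corollary 5.3.

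If $\sigma$ is true, then the point with empty support is not in $T(\sigma)$, by Proposition 6.5(2). So $F_\sigma$ is not valid in $\mathbb C$. By Lemma 9.1(2), $\mathbb C$ embeds into an integral distributive involutive commutative residuated lattice. Hence $F_\sigma\notin{\rm RWK}$, and so $F_\sigma\notin L$.

Thus $\sigma$ is false iff $F_\sigma\in L$, and Proposition 3.2 applies. ∎

## 7 Conservativity and the upper bound

We now cut a countermodel down to finite lattices $L_0,\dots,L_n$, regarded as types, with heterogeneous products $L_i\times L_j\to L_{i+j}$. Like the virtual adjoints of [4], the residuals need have no interpretation in this structure. We add them by passing to upward closed sets, and show that doing so preserves the refutation. The grading is a semantic version of the measures on sequents used in [8, 10, 5].

Let $|G|$ denote the number of nodes in the syntax tree of $G$.

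**Proposition 7.1.** *If a formula $F$ with $|F|=n$ is not valid in a distributive residuated lattice $A$, then it is not valid in one with at most $N_{O(n)}$ elements. The latter can be taken commutative if $A$ is, and integral if $A$ is.*

*Proof.* Write $\bar G$ for the value of $G$ under a valuation in $A$ with $t\not\le\bar F$.

*The types.* Let $L_0:=\{t\}$. For $1\le k\le n$, let $L_k$ be the sublattice of $A$ generated by:

- the members of $L_{k-1}$;
- the values $\bar G$ of the subformulas $G$ of $F$ with $|G|\le k$;
- the sets $L_iL_j$ with $i,j\ge1$ and $i+j\le k$.

Then $L_iL_j\subseteq L_{i+j}$ whenever $i+j\le n$. The distributive lattice $L_k$ has at most $n+|L_{k-1}|^2$ generators, and its size is at most doubly exponential in this number. Hence $|L_n|\le N_{O(n)}$.

Let $J_k$ be the set of $c\in L_k$ such that, for $a,b\in L_k$, $c\le a\vee b$ implies $c\le a$ or $c\le b$. This includes the least element of $L_k$. Every element of $L_k$ is a nonempty join of members of $J_k$.

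*Adding the residuals.* Order the pairs $(k,c)$, where $k\le n$ and $c\in J_k$, by putting $(k,c)\sqsubseteq(l,e)$ iff $k\le l$ and $e\le c$. On the upward closed sets define
$$X\cdot Y:=\{(l,e)\mid i+j\le l\text{ and }e\le cd\text{ for some }(i,c)\in X,\ (j,d)\in Y\}.$$
This product distributes over arbitrary unions, and has the unit $\{(l,e)\mid e\le t\}$.

Both $(XY)Z$ and $X(YZ)$ consist of the $(l,e)$ such that $i+j+k\le l$ and $e\le cdd'$ for some $(i,c)\in X$, $(j,d)\in Y$ and $(k,d')\in Z$. For the nontrivial inclusion into $(XY)Z$, write $cd$ as a join of elements $c_s\in J_{i+j}$. Each $c_sd'$ lies in $L_l$, so $e\le c_sd'$ for some $s$. The other bracketing is symmetric.

We thus obtain a distributive residuated lattice of the required size. It inherits commutativity and integrality from $A$.

*Conservativity.* Put $V(p):=\{(k,c)\mid c\le\bar p\}$. We prove by simultaneous induction on subformulas $G$ of $F$ that:

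(a) if $|G|\le k$ and $c\le\bar G$, then $(k,c)\in V(G)$;

(b) if $|G|+k\le n$ and $(k,c)\in V(G)$, then $c\le\bar G$.

Variables, $t$ and $\wedge$ are immediate. So is $\vee$, where (a) uses $c\in J_k$.

Let $G=G_1G_2$. For (a), write each $\bar G_s$ as a join of members of $J_{|G_s|}$. Then $c\le c_1c_2$ for two such members, and $(|G_s|,c_s)\in V(G_s)$ by (a). For (b), apply (b) to the two pairs which witness membership in the product.

Let $G=G_1\backslash G_2$. Then $(k,c)\in V(G)$ iff $(l,e)\in V(G_2)$ whenever $(j,d)\in V(G_1)$, $j+k\le l$ and $e\le dc$.

For (a), take such pairs $(j,d)$ and $(l,e)$. Since $|G_1|+j\le k+j\le n$, (b) gives $d\le\bar G_1$. Hence $e\le\bar G_2$. As $|G_2|\le l$, (a) gives $(l,e)\in V(G_2)$.

For (b), let $j:=|G_1|$ and $l:=j+k$. The element $\bar G_1c$ is the join of those $e\in J_l$ such that $e\le dc$ for some $d\in J_j$ below $\bar G_1$. For these, $(j,d)\in V(G_1)$ by (a), and so $(l,e)\in V(G_2)$. Since $|G_2|+l\le n$, (b) gives $e\le\bar G_2$. Hence $\bar G_1c\le\bar G_2$, that is, $c\le\bar G$. The case of $/$ is symmetric.

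By (b), $(0,t)\notin V(F)$, while $(0,t)$ belongs to the unit. So $F$ is not valid in the finite algebra. ∎

*Proof of Theorem 1.1(2).* Hardness follows from part (1). For the four versions of DFL, by Proposition 7.1 it suffices to inspect all algebras with at most $N_{O(n)}$ elements and all valuations in them. This takes time $N_{O(n)}$. By Lemma 9.2, RW and RWK reduce in exponential time to DFL$_{\rm e}$ and DFL$_{\rm ei}$ respectively. ∎

## 8 Conclusions and further directions

Adding the distributive law to the basic contraction-free logics raises their complexity from PSPACE to Tower. This happens without negation, constants, exponentials or hypotheses, and with only one of the two residuals.

**Earlier approaches.** Associativity has been used to generate unboundedly many points in undecidability proofs, by Kurucz, Németi, Sain and Simon [11] and by Galatos, Jipsen, Knudstorp and Ramanayake [6]. Those proofs concern languages with a Boolean or intuitionistic-like negation. Numbers whose digits are addressed by smaller numbers go back to the work of Meyer and Stockmeyer (cf. [20, 19]). The new ingredients here are the counter driven by the pentagon, and the algebra of clocks which shows that this counter is consistent.

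**Proofs and countermodels.** None of the six logics has a sound and complete proof system in which proofs can be checked in elementary time and all theorems have proofs of elementary size. Otherwise, exhaustive search would be an elementary decision procedure. This applies to their display calculi, with or without cut. For the same reason, the bound in Proposition 7.1 cannot be made elementary.

**Weaker systems.** Section 5 uses both directions of associativity, so it does not cover the logic TW. Our formulas also contain products, so the theorem does not cover the $\{\wedge,\vee,\to\}$-fragment of RW. We leave these cases aside, as well as the case of a fixed number of propositional variables.

## 9 Appendix

### 9.1 Proof of Lemma 2.1

Item (1) is the prime filter theorem, applied to the upward closure of $Q$.

For (2), the upward closure of $Q$ is a filter $x$ with $PxR\subseteq z$. By Zorn's lemma, we may take a maximal filter $x\supseteq Q$ with this property. Suppose that $a\vee b\in x$ and $a,b\notin x$. By maximality and directedness, there are $c\in P$, $d\in x$ and $e\in R$ such that neither $c(d\wedge a)e$ nor $c(d\wedge b)e$ is in $z$. Their join is $c(d\wedge(a\vee b))e$, which is in $z$. This contradicts the primeness of $z$. ∎

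### 9.2 Size of the translation

We find numbers $s_h$ such that $|\mathrm{Reg}_r|,|\mathrm{Err}_r|\le s_h$ for names of type at most $h$, and $|T(\varphi)|\le s_h|\varphi|$ for formulas of height at most $h$. A constant will do for $s_0$.

Let $h\ge1$. The formulas $=$, $\ne$ and $\oplus$ of types below $h$ have length $O(h)$. So the register formulas and errors of type at most $h$, and the tests of literals of height at most $h$, have size $O(hs_{h-1})$. Every other clause for $T$ adds $O(hs_{h-1})$ symbols to the tests of the immediate subformulas. Hence we can take $s_h=O(hs_{h-1})$, which gives $s_h=2^{O(h\log(h+1))}$.

With types written in unary, the height of $\sigma$ is bounded by its length. So $F_\sigma$ has elementary size, and the recursion computes it in elementary time.

### 9.3 Adding negation

We use the lattice version of the Chu construction [1]. Let $B$ be a commutative distributive residuated lattice, and let $f\in B$. Let $\mathrm{Ch}(B,f)$ be the set of pairs $(a,a')$ with $aa'\le f$, equipped with the unit $(t,f)$ and the operations
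$$\begin{aligned}
(a,a')\wedge(b,b')&:=(a\wedge b,\ a'\vee b'),\\
(a,a')\vee(b,b')&:=(a\vee b,\ a'\wedge b'),\\
(a,a')\cdot(b,b')&:=(ab,\ (a\to b')\wedge(b\to a')),\\
(a,a')\to(b,b')&:=((a\to b)\wedge(b'\to a'),\ ab').
\end{aligned}$$
The constant $f$ is interpreted as $(f,t)$.

**Lemma 9.1.**

1. *$\mathrm{Ch}(B,f)$ is a distributive involutive commutative residuated lattice. It is integral if $B$ is integral and $f$ is its least element.*
2. *Every integral commutative distributive residuated lattice embeds into an integral involutive one.*

*Proof.* (1) The operations preserve the condition $aa'\le f$. The lattice is a sublattice of the product of $B$ with its order dual, so it is distributive. Both bracketings of a triple product equal
$$\big(abc,\ (ab\to c')\wedge(ac\to b')\wedge(bc\to a')\big).$$
Each of the inequalities $(a,a')(b,b')\le(c,c')$ and $(b,b')\le(a,a')\to(c,c')$ amounts to $ab\le c$, $ac'\le b'$ and $bc'\le a'$. Since $a'\le a\to f$, the pair $(t,f)$ is the unit, and $(a,a')\to(f,t)=(a',a)$. Under the extra assumptions, $(t,f)$ is the greatest element.

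(2) Adjoin to $B$ a new least element $\bot$ which is absorbing for the product. This gives an integral commutative distributive residuated lattice $B_\bot$, in which $a\to\bot=\bot$ for $a\in B$. The displayed operations show that $a\mapsto(a,\bot)$ embeds $B$ into $\mathrm{Ch}(B_\bot,\bot)$. ∎

**Lemma 9.2.** *RW reduces in exponential time to DFL$_{\rm e}$, and RWK to DFL$_{\rm ei}$.*

*Proof.* In the target logic, treat $f$ as a new variable. Assign to each formula $F$ a pair $(F^+,F^-)$ by sending each variable $p$ to $(p,p\to f)$ and applying the operations above formally.

In an involutive algebra, with $f$ given its usual value, induction shows that $(F^+,F^-)$ evaluates to $(F,\neg F)$. So $F^+\in{\rm DFL_e}$ implies $F\in{\rm RW}$. Conversely, given a valuation in a commutative distributive residuated lattice $B$, the value of $(F^+,F^-)$ is a value of $F$ in $\mathrm{Ch}(B,f)$. So $F\in{\rm RW}$ implies $F^+\in{\rm DFL_e}$.

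For RWK, obtain $F^*$ from $F^+$ by replacing each variable $p$ by $p\vee f$ and each product $GH$ by $GH\vee f$. In an integral involutive algebra $f$ is the least element, so $F^*$ still evaluates to $F$. Hence $F^*\in{\rm DFL_{ei}}$ implies $F\in{\rm RWK}$.

Conversely, let $B$ be integral, and fix a valuation in it. The elements above $f$ form an integral commutative distributive residuated lattice $B_f$, with product $ab\vee f$ and the other operations inherited from $B$. The value of $F^*$ in $B$ is the first coordinate of a value of $F$ in the integral algebra $\mathrm{Ch}(B_f,f)$. Hence $F\in{\rm RWK}$ implies $F^*\in{\rm DFL_{ei}}$. ∎
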